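\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\MCov}{\operatorname{MCov}}

\begin{document}

\title{The Wasserstein jump of normalized sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
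By an inequality of Tanaka, the normalized sum of two independent copies of a non-Gaussian isotropic random vector is strictly closer to the Gaussian law, in quadratic Wasserstein distance, than the vector itself. For relative entropy, a Poincar\'e inequality is known to make the analogous improvement quantitative. This is the \emph{entropy jump}.

In this article we prove that the Wasserstein distance jumps too, and we find the size of the jump. If the Poincar\'e constant is at most $R$, the squared distance shrinks by a factor $1-c/\sqrt{R}$, with $c$ independent of the dimension. For $2\leqslant n\leqslant R$ summands the factor is $1-c\sqrt{n/R}$. Both orders are optimal. We also treat summands with different laws and weights, under a weaker hypothesis that admits discrete distributions. These results rest on a lower bound for the deficit in Tanaka's inequality which holds for all isotropic laws.

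\bigskip

\noindent\emph{Keywords:} Optimal transport, Tanaka's inequality, central limit theorem, Poincar\'e inequality, innovation process.

\smallskip

\noindent\emph{Mathematics Subject Classification (2020):} Primary 60E15, 49Q22; Secondary 60F05, 94A17.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tanaka's inequality}

Let $\gamma$ be the standard Gaussian measure on $\Rd$. A probability measure $\mu$ on $\Rd$ is \emph{isotropic} if it has mean zero and covariance matrix $I_d$. We measure its distance to $\gamma$ by
\[
\T(\mu)\coloneqq \mathcal{W}_2^2(\mu,\gamma)=\inf_{X\sim\mu,\ G\sim\gamma}\E|X-G|^2 .
\]
Given independent isotropic vectors $X\sim\mu$, $X'\sim\mu'$ and $\lambda\in(0,1)$, define the \emph{deficit}
\begin{equation}\label{eq:deficit}
\delta_\lambda(\mu,\mu')\coloneqq\lambda\T(\mu)+(1-\lambda)\T(\mu')-\T\big(\Law(\sqrt{\lambda}\,X+\sqrt{1-\lambda}\,X')\big).
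\end{equation}
Tanaka's inequality \cite{Ta73,MT74} states that $\delta_\lambda\geqslant0$, with equality only for Gaussian summands. The inequality is proved by adding two independent optimal couplings. In the same way, the law $\mu_n$ of $(X_1+\dots+X_n)/\sqrt n$, with $X_i\sim\mu$ independent, satisfies
\begin{equation}\label{eq:tanaka}
\T(\mu_n)\leqslant\T(\mu).
\end{equation}

We ask for a quantitative form of the equality case: under which assumptions do we have
\begin{equation}\label{eq:jump}\tag{J}
\T(\mu_2)\leqslant(1-\varepsilon)\,\T(\mu),
\end{equation}
and how large can $\varepsilon>0$ be taken? With relative entropy in place of $\T$, such an estimate was proved on the line by Ball, Barthe and Naor \cite{BBN03} under a Poincar\'e inequality. To our knowledge, \eqref{eq:jump} has not been established under that assumption, even for $d=1$.

\subsection{Spectral gap and maximal correlation}

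We work with two hypotheses.

\begin{definition}\label{def:cond}
Let $X\sim\mu$, let $Z\sim\gamma$ be independent of $X$, and let $R>0$. We say that $\mu$ satisfies the \emph{Poincar\'e inequality} $(\mathrm P_R)$ if
\[
\Var f(X)\leqslant R\,\E|\nabla f(X)|^2
\]
for all $f\in C^1(\Rd)$ with bounded gradient. We say that $\mu$ satisfies the \emph{correlation condition} $(\mathrm C_R)$ if
\[
\Var\E\big[f(X)\,\big|\,X+\sqrt R\,Z\big]\leqslant\tfrac12\Var f(X)
\]
for all $f\in L^2(\mu)$.
\end{definition}

Thus $(\mathrm C_R)$ says that the maximal correlation between $X$ and $X+\sqrt R\,Z$ is at most $1/\sqrt2$. For isotropic $\mu$, testing with linear functions shows that either condition forces $R\geqslant1$.

We recall in Lemma \ref{lem:PC} that $(\mathrm P_R)$ implies $(\mathrm C_R)$. The converse fails. Every law supported in a centered ball of radius $L$ satisfies $(\mathrm C_{15L^2})$, and so does every product of such laws. This includes the uniform measure on $\{-1,1\}^d$.

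\subsection{Main results}

Our first main result proves \eqref{eq:jump} in all dimensions and identifies the optimal dependence on the Poincar\'e constant.

\begin{theorem}\label{thm:jump}
There is a universal constant $c>0$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
\item If $\mu$ is isotropic on $\Rd$ and satisfies $(\mathrm P_R)$, then for all $n\geqslant2$
\[
\T(\mu_n)\leqslant\Big(1-c\min\big\{1,\sqrt{n/R}\,\big\}\Big)\T(\mu).
\]
\item For every $R\geqslant8$ there are a dimension $d$ and an isotropic $\mu\neq\gamma$ on $\Rd$ which satisfies $(\mathrm P_R)$ and, for all $n\geqslant2$,
\[
\T(\mu_n)\geqslant\Big(1-12\sqrt{n/R}\,\Big)\T(\mu).
\]
\end{enumerate}
\end{theorem}

So the best dimension-free $\varepsilon$ in \eqref{eq:jump} is of order $R^{-1/2}$, and the worst-case relative jump is of order $\sqrt{n/R}$ throughout the range $2\leqslant n\leqslant R$. We claim no optimality for $n$ much larger than $R$. For comparison, the entropic estimates of \cite{ABBN04,JB04} give a relative jump of order $n/R$ in the range $2\leqslant n\leqslant R$.

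For isotropic log-concave measures, Klartag's bound \cite{Kl23} gives $R\leqslant C\log(d+1)$. The recent resolution of the Kannan--Lov\'asz--Simonovits conjecture, see \cite{BKL26}, gives a universal $R$. Combined with the latter, Theorem \ref{thm:jump} yields \eqref{eq:jump} with a universal $\varepsilon$ for all such measures.

Theorem \ref{thm:jump} is proved in Section \ref{sec:clt}. It is deduced from our second main result, a stability estimate for \eqref{eq:deficit}.

\begin{theorem}\label{thm:two}
Let $\mu,\mu'$ be isotropic measures on $\Rd$ satisfying $(\mathrm C_R)$. Then, for all $\lambda\in(0,1)$,
\[
\delta_\lambda(\mu,\mu')\geqslant10^{-15}\,\frac{\big(\lambda(1-\lambda)\big)^{3/2}}{\sqrt R}\,\big(\T(\mu)+\T(\mu')\big).
\]
\end{theorem}

We have not tried to optimize the numerical constant or the power of $\lambda(1-\lambda)$. The proof is given in Section \ref{sec:info}.

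Our last result needs no assumption beyond isotropy. To state it we remove the linear part of the optimal coupling.

\begin{definition}\label{def:res}
Let $\mu$ be isotropic, let $(X,G)$ be the optimal coupling of $\mu$ and $\gamma$, and put $M\coloneqq\E[XG^{\top}]$. We call
\[
H\coloneqq X-MG
\]
the \emph{residual} of $\mu$. Its \emph{information} at signal-to-noise ratio $s>0$ is the mutual information
\[
\I_s(H)\coloneqq I\big(H;\sqrt s\,H+Z\big),
\]
where $Z\sim\gamma$ is independent of $H$.
\end{definition}

The residual satisfies $\frac12\T(\mu)\leqslant\E|H|^2\leqslant\T(\mu)$, see Lemma \ref{lem:res}.

\begin{theorem}\label{thm:info}
Let $\mu,\mu'$ be isotropic measures on $\Rd$, not both equal to $\gamma$. Let $H,H'$ be their residuals and $\omega\coloneqq\max\{\E|H|^2,\E|H'|^2\}$. Then, for all $\lambda\in(0,1)$ and $s\in(0,1]$,
\[
\delta_\lambda(\mu,\mu')\geqslant\frac{\lambda(1-\lambda)^{3/2}}{3000}\cdot\frac{\I_s(H)^{5/2}}{s^2\,\omega^{3/2}} .
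\]
\end{theorem}

Since $\I_s(H)=0$ only for $H=0$, this contains the equality case of Tanaka's inequality for isotropic laws. The proof occupies Section \ref{sec:deficit}.

\subsection{Related literature}

Tanaka \cite{Ta73} introduced the functional $\T$ to study Kac's model of a Maxwellian gas, and the multidimensional theory is due to Murata and Tanaka \cite{MT74}. The strict inequality leads to a proof of the central limit theorem, see \cite{JS05} and \cite[Chapter 7]{Vi03}. Schachermayer, Schmock and Teichmann \cite{SST09} showed, in answer to a problem of Villani, that the distance between the normalized convolution powers of two given measures need not be monotone.

\smallskip

Entropy jumps under a spectral gap were obtained in \cite{BBN03,ABBN04,JB04} on the line and in \cite{BN12} for log-concave vectors. A dimension-free version has recently appeared in \cite{Ent26}. Courtade \cite{Co16} considers jumps of entropy, Fisher information and Wasserstein distance side by side, and relates them to the deficit in the logarithmic Sobolev inequality. An entropy jump does not yield \eqref{eq:jump}, because the relative entropy can be infinite while $\T(\mu)$ is arbitrarily small.

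\smallskip

Rates for $\T(\mu_n)$ are proved in \cite{Ri09,Zh18,CFP19,Bo20,EMZ20}, among other works. The closest to our setting is the bound $\T(\mu_n)\leqslant d(R-1)/n$ of Courtade, Fathi and Pananjady \cite{CFP19}, valid under $(\mathrm P_R)$. Its right-hand side is not proportional to $\T(\mu)$, and it improves on the trivial bound $2d$ only if $n>(R-1)/2$. Fathi, Goldman and Tsodyks \cite{FGT25} study the stability of a different contraction property, in which both measures are convolved with the same kernel. Their extremizers are translations.

\smallskip

Our couplings are built from the innovation process of filtering theory \cite{FKK72}. This is in the spirit of Eldan's stochastic localization \cite{El13} and its use in \cite{EMZ20}. The gain from unequal matrices in Lemma \ref{lem:linear} is a static form of an idea of Eldan and Mikulincer \cite{EM20}. Integrated mean-square errors are compared with Gaussian widths and transport quantities in \cite{MMSE26}.

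{\small\tableofcontents}

\section{Preliminaries}

\noindent This section collects the facts on optimal couplings and Gaussian channels that we need. For a matrix $A$, we write $|A|$ for the Hilbert--Schmidt norm. For a random vector $\xi$ and a positive semidefinite matrix $A$, we put
\[
\|\xi\|^2\coloneqq\E|\xi|^2,\qquad\|\xi\|_A^2\coloneqq\E\langle A\xi,\xi\rangle .
\]

\subsection{Maximal covariance}

Let $\MCov(\mu,\gamma)$ be the supremum of $\E\langle X,G\rangle$ over all couplings of $\mu$ and $\gamma$. For isotropic $\mu$,
\begin{equation}\label{eq:mcov}
\T(\mu)=2d-2\MCov(\mu,\gamma).
\end{equation}
By Brenier's theorem \cite[Theorem 2.12]{Vi03}, the optimal coupling between an absolutely continuous law and any other law, both with finite second moments, is unique and is induced by a map. In particular, $X$ and $H$ in Definition \ref{def:res} are functions of $G$.

\begin{lemma}\label{lem:res}
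The matrix $M$ is symmetric, and $0\leqslant M\leqslant I_d$. The residual is centered and satisfies
\[
\E[HG^\top]=0,\qquad\E[HH^\top]=I_d-M^2,\qquad\tfrac12\T(\mu)\leqslant\|H\|^2\leqslant\T(\mu).
\]
\end{lemma}

\begin{proof}
For every orthogonal matrix $Q$, the pair $(X,QG)$ couples $\mu$ and $\gamma$, so $\tr(QM^\top)\leqslant\tr M$. Hence $\tr M$ equals the sum of the singular values of $M$, which means that $M$ is symmetric and positive semidefinite. The Cauchy--Schwarz inequality gives $M\leqslant I_d$. The two identities follow from the definition of $H$. Finally, $\T(\mu)=2\tr(I_d-M)$, and $1-m\leqslant1-m^2\leqslant2(1-m)$ for $m\in[0,1]$.
\end{proof}

We shall twice use the following observation. If $V$ and $V+\xi$ are square-integrable with the same law, and $A$ is positive semidefinite, then expanding $\|V+\xi\|_A^2=\|V\|_A^2$ gives
\begin{equation}\label{eq:samelaw}
\E\langle AV,\xi\rangle=-\tfrac12\|\xi\|_A^2 .
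\end{equation}

\subsection{Gaussian channels}

We first recall the innovation theorem \cite{FKK72} and the formula for mutual information from \cite{Du70,GSV05}. The latter is applied here to the conditional law of $H$ given $\Xi$.

\begin{lemma}\label{lem:filter}
Let $H$ be a square-integrable random vector in $\Rd$, let $\Xi$ be a further random vector, and let $\tilde B$ be a standard Brownian motion independent of $(H,\Xi)$. For $\kappa>0$ set
\[
O_u\coloneqq\kappa uH+\tilde B_u,\qquad\hat H_u\coloneqq\E[H\,|\,\Xi,(O_v)_{v\leqslant u}].
\]
Then $N_u\coloneqq O_u-\kappa\int_0^u\hat H_v\,dv$ is a standard Brownian motion independent of $\Xi$, and
\[
I(H;O_t\,|\,\Xi)=\frac{\kappa^2}{2}\int_0^t\|H-\hat H_u\|^2\,du .
\]
\end{lemma}

The integrand is non-increasing in $u$. Taking $\Xi$ constant we obtain, for centered $H$,
\begin{equation}\label{eq:mmse}
\big\|H-\E[H\,|\,\sqrt s\,H+Z]\big\|^2\leqslant\frac{2\,\I_s(H)}{s}\leqslant\|H\|^2 .
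\end{equation}

The next two inequalities are also standard.

\begin{lemma}\label{lem:info}
Let $O$ be a random vector.
\begin{enumerate}[label=(\arabic*)]
\item If $G\sim\gamma$, and $Z\sim\gamma$ is independent of $(G,O)$, then for all $a\geqslant0$
\[
I(G+\sqrt a\,Z;O)\leqslant\frac{I(G;O)}{1+a}.
\]
\item If $U$ is centered Gaussian with invertible covariance matrix $\Sigma$, then
\[
\big\|\E[U\,|\,O]\big\|_{\Sigma^{-1}}^2\leqslant2\,I(U;O).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $I(G;O)$ is the expected entropy of $\Law(G\,|\,O)$ relative to $\gamma$. By the Gaussian logarithmic Sobolev inequality, the Ornstein--Uhlenbeck semigroup at time $t$ contracts relative entropy by the factor $e^{-2t}$, see \cite[Chapter 5]{BGL14}. Taking $e^{2t}=1+a$ gives (1).

A measure with mean $b$ has entropy at least $|b|^2/2$ relative to $\gamma$, as one sees by inserting $x\mapsto\langle b,x\rangle$ into the variational formula for the entropy. Applying this to $\Law(\Sigma^{-1/2}U\,|\,O)$ gives (2).
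\end{proof}

We finally compare the two conditions of Definition \ref{def:cond}. See \cite{KO25} for more on this relation.

\begin{lemma}\label{lem:PC}
Let $a\geqslant0$. If the convolution of $\mu$ with $N(0,aI_d)$ satisfies $(\mathrm P_r)$, then $\mu$ satisfies $(\mathrm C_{a+r})$.
\end{lemma}

\begin{proof}
Let $Z_1,Z_2\sim\gamma$ and $X\sim\mu$ be independent, and put $X_a\coloneqq X+\sqrt a\,Z_1$ and $Y\coloneqq X_a+\sqrt r\,Z_2$. For bounded $F$, the function $\bar F(x)\coloneqq\E F(x+\sqrt r\,Z_2)$ is smooth, with gradient $r^{-1/2}\E[F(x+\sqrt r\,Z_2)Z_2]$. Bessel's inequality gives
\[
r|\nabla\bar F(x)|^2\leqslant\Var F(x+\sqrt r\,Z_2).
\]
Hence $(\mathrm P_r)$ yields
\[
\Var\bar F(X_a)\leqslant\E\Var\big(F(Y)\,\big|\,X_a\big)=\Var F(Y)-\Var\bar F(X_a).
\]
Since $\E[F(Y)\,|\,X]=\E[\bar F(X_a)\,|\,X]$, we get $\Var\E[F(Y)\,|\,X]\leqslant\frac12\Var F(Y)$. By density this holds for all square-integrable $F(Y)$. The two conditional expectations between the centered $L^2$-spaces of $X$ and $Y$ are adjoint, so they have the same norm.
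\end{proof}

If $\mu$ is supported in the centered ball of radius $L$, then by \cite[Theorem 1.2]{BGMZ18} the hypothesis holds with $a=4L^2$ and $r=4eL^2\leqslant11L^2$. Poincar\'e inequalities tensorize, so this justifies the examples given after Definition \ref{def:cond}.

\section{A lower bound for the deficit}\label{sec:deficit}

\noindent We prove Theorem \ref{thm:info}. In this section $\mu,\mu'$ and $\lambda$ are fixed, and we abbreviate $\delta\coloneqq\delta_\lambda(\mu,\mu')$, $\alpha\coloneqq\sqrt\lambda$ and $\beta\coloneqq\sqrt{1-\lambda}$. Take independent optimal couplings
\[
X=MG+H,\qquad X'=M'G'+H',
\]
and set $\bar G\coloneqq\alpha G+\beta G'$. By \eqref{eq:mcov}, every $U\sim\gamma$ on the same probability space satisfies
\begin{equation}\label{eq:competitor}
\delta\geqslant2\,\E\langle\alpha X+\beta X',\,U-\bar G\rangle .
\end{equation}
We construct two such competitors $U$. The first is useful when $M$ and $M'$ differ.

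\begin{lemma}\label{lem:linear}
We have $\delta\geqslant\lambda(1-\lambda)\,|M-M'|^2$.
\end{lemma}

\begin{proof}
Put $\bar M\coloneqq\lambda M+(1-\lambda)M'$ and $A\coloneqq(\lambda M^2+(1-\lambda)M'^2)^{1/2}$. The polar decomposition of the $d\times2d$ matrix $(\alpha M,\beta M')$ provides a linear function $U\sim\gamma$ of $(G,G')$ with $\alpha MG+\beta M'G'=AU$. The residuals are orthogonal to linear functions of $(G,G')$, so \eqref{eq:competitor} gives $\delta\geqslant2\tr(A-\bar M)$.

Now $A^2-\bar M^2=\lambda(1-\lambda)(M-M')^2$. Hence $A\geqslant\bar M$, by operator monotonicity of the square root. As $A+\bar M\leqslant2I_d$, we conclude that
\[
\lambda(1-\lambda)|M-M'|^2=\tr\big((A-\bar M)(A+\bar M)\big)\leqslant2\tr(A-\bar M)\leqslant\delta.\qedhere
\]
\end{proof}

The second competitor uses two short increments of a Brownian motion generating $G'$. The first increment is added to $G$ and partly hides it. The second serves as the noise in an observation of $H$, and is then replaced by the corresponding innovation. This keeps the sum Gaussian and increases its covariance with $H$.

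\begin{lemma}\label{lem:innov}
Let $s\in(0,1]$ and $\tau\in(0,\frac12]$ be such that
\begin{equation}\label{eq:small}
2|M-M'|^2+4\tau\|H'\|^2\leqslant\frac{\I_s(H)}{16s}.
\end{equation}
Then
\[
\delta\geqslant\lambda(1-\lambda)^{3/2}\,\frac{\tau^{3/2}\,\I_s(H)}{2\sqrt s}.
\]
\end{lemma}

\begin{proof}
Let $B$ be a standard Brownian motion independent of $G$. We may assume that $G'=B_{\beta^2}/\beta$, so that $\bar G=\alpha G+B_{\beta^2}$. Write $\F_u\coloneqq\sigma(G,(B_v)_{v\leqslant u})$, and set
\[
t\coloneqq\tau\alpha^2\beta^2,\qquad\kappa\coloneqq\sqrt{s/t}.
\]
Note that $2t\leqslant\beta^2$. We apply Lemma \ref{lem:filter} with
\[
\Xi\coloneqq\alpha G+B_t,\qquad\tilde B_u\coloneqq B_{t+u}-B_t,
\]
and define
\[
U\coloneqq\Xi+N_t+\big(B_{\beta^2}-B_{2t}\big).
\]
The first two summands are independent and $\F_{2t}$-measurable, and the third is independent of $\F_{2t}$. They are centered Gaussian with covariances $(\alpha^2+t)I_d$, $tI_d$ and $(\beta^2-2t)I_d$. Hence $U\sim\gamma$. Moreover,
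\[
\Delta\coloneqq U-\bar G=\kappa\int_0^t(H-\hat H_u)\,du
\]
is $\F_{2t}$-measurable. Put $J\coloneqq I(H;O_t\,|\,\Xi)$. Lemma \ref{lem:filter} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:Delta}
\E\langle H,\Delta\rangle=\kappa\int_0^t\|H-\hat H_u\|^2\,du=2J\sqrt{t/s},
\qquad\|\Delta\|^2\leqslant2tJ .
\end{equation}

\smallskip

We next bound $J$ from below. The vector $O_t/\sqrt t$ is the sum of $\sqrt s\,H$ and a standard Gaussian vector independent of $(G,\Xi)$, and $H$ is a function of $G$. Therefore
\[
I\big((H,\Xi);O_t\big)=I(G;O_t)=\I_s(H).
\]
Also $\Xi/\alpha=G+B_t/\alpha$, where $B_t/\alpha$ has covariance $\tau\beta^2I_d$ and is independent of $(G,O_t)$. By the chain rule and Lemma \ref{lem:info}(1),
\begin{equation}\label{eq:J}
J=\I_s(H)-I(\Xi;O_t)\geqslant\frac{\tau\beta^2}{1+\tau\beta^2}\,\I_s(H)\geqslant\frac{\tau\beta^2}{2}\,\I_s(H).
\end{equation}

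\smallskip

To use \eqref{eq:competitor}, we decompose
\[
\alpha X+\beta X'=M\bar G+\alpha H+\beta\tilde H,\qquad\tilde H\coloneqq(M'-M)G'+H'.
\]
The covariance of the second term with $\Delta$ is given by \eqref{eq:Delta}. For the first term we use \eqref{eq:samelaw}, $M\leqslant I_d$ and $ts\leqslant\alpha^2$ to get
\begin{equation}\label{eq:first}
\E\langle M\bar G,\Delta\rangle=-\tfrac12\|\Delta\|_M^2\geqslant-tJ\geqslant-\alpha J\sqrt{t/s}.
\end{equation}

For the third term, expand $\tilde H$ in Hermite polynomials of $G'$. Its component of degree zero vanishes. Its component of degree one is $(M'-M)G'$, by Lemma \ref{lem:res}. Conditioning on $\F_{2t}$ preserves the orthogonality of the components, and multiplies the squared norm of the component of degree $j$ by $\varrho^j$, where $\varrho\coloneqq2t/\beta^2=2\tau\alpha^2\leqslant1$. With \eqref{eq:small} and \eqref{eq:J} we obtain
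\[
\beta^2\big\|\E[\tilde H\,|\,\F_{2t}]\big\|^2
\leqslant\beta^2\big(\varrho|M-M'|^2+\varrho^2\|H'\|^2\big)
\leqslant\frac{\alpha^2\beta^2\tau\,\I_s(H)}{16s}\leqslant\frac{\alpha^2J}{8s}.
\]
Since $\Delta$ is $\F_{2t}$-measurable, it follows that
\begin{equation}\label{eq:third}
\beta\,|\E\langle\tilde H,\Delta\rangle|\leqslant\alpha\sqrt{J/(8s)}\,\sqrt{2tJ}=\tfrac12\,\alpha J\sqrt{t/s}.
\end{equation}

Inserting \eqref{eq:Delta}, \eqref{eq:first} and \eqref{eq:third} into \eqref{eq:competitor} yields
\[
\delta\geqslant2\big(2-1-\tfrac12\big)\,\alpha J\sqrt{t/s}=\alpha^2\beta J\sqrt{\tau/s}.
\]
The assertion now follows from \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:info}]
By Lemma \ref{lem:res} we have $\omega>0$. Put $\theta\coloneqq\I_s(H)/(s\omega)$. Then $\theta\leqslant\frac12$ by \eqref{eq:mmse}, and we may assume that $\theta>0$. The claim reads
\[
\delta\geqslant\tfrac1{3000}\,\lambda(1-\lambda)^{3/2}\,\theta^{5/2}\sqrt s\,\omega .
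\]
If $|M-M'|^2>\theta\omega/64$, it follows from Lemma \ref{lem:linear}. Otherwise \eqref{eq:small} holds with $\tau\coloneqq\theta/128$. The claim then follows from Lemma \ref{lem:innov}, because $2\cdot128^{3/2}<3000$.
\end{proof}

\section{The information of the residual}\label{sec:info}

\noindent The upper bound in \eqref{eq:mmse} can be far from equality, for instance when $H$ is very large on a rare event and negligible elsewhere. We show that under $(\mathrm C_R)$ it is attained up to a universal factor at $s=1/R$.

\begin{proposition}\label{prop:info}
If $\mu$ is isotropic and satisfies $(\mathrm C_R)$, then its residual obeys
\[
\I_{1/R}(H)\geqslant10^{-4}\,\frac{\|H\|^2}{R}.
\]
\end{proposition}

The idea is to add Gaussian noise to both $X$ and $G$ and then to couple the two sums optimally. Condition $(\mathrm C_R)$ forces the new coupling to differ substantially from the old one. Optimality forces this difference to be correlated with $H$. The correlation is in turn bounded by the information of $H$.

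We begin by truncating the small eigenvalues of $M$. Define $P\coloneqq\max\{M,\frac18\}$ by functional calculus, so that $\frac18I_d\leqslant P\leqslant I_d$, and put
\[
K\coloneqq X-PG=H-(P-M)G,\qquad
a\coloneqq\|H\|_{P^{-1}},\qquad b\coloneqq\|(P-M)G\|_{P^{-1}}.
\]
An eigenvalue $m<\frac18$ of $M$ contributes $8(1-m^2)\geqslant\frac{63}8$ to $a^2$, and $8(\frac18-m)^2\leqslant\frac18$ to $b^2$. The other eigenvalues contribute nothing to $b^2$. Together with $\E[HG^\top]=0$, this gives
\begin{equation}\label{eq:ab}
\|H\|\leqslant a\leqslant\|K\|_{P^{-1}},\qquad b\leqslant a/\sqrt{63}.
\end{equation}

Let $Z\sim\gamma$ be independent of $G$, and set
\[
Y\coloneqq X+\sqrt R\,Z,\qquad V\coloneqq G+\sqrt R\,P^{-1}Z .
\]
Then $Y=PV+K$. The vector $V$ is centered Gaussian, and since $R\geqslant1$ its covariance matrix satisfies
\begin{equation}\label{eq:Sigma}
\Sigma\coloneqq I_d+RP^{-2}\leqslant2RP^{-2}\leqslant16RP^{-1}.
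\end{equation}
The law of $Y$ has a density. Let $S$ be the Brenier map from $\Law(Y)$ to $\Law(V)$, and define
\[
\xi\coloneqq S(Y)-V .
\]

\begin{lemma}\label{lem:xi}
We have $\|\xi\|_P^2\geqslant a^2/2$ and $\E\langle K,\xi\rangle\geqslant\frac12\|\xi\|_P^2$.
\end{lemma}

\begin{proof}
Put $\varphi\coloneqq P^{-1/2}K$. This is a centered function of $G$. Since $Z$ is independent of $G$, we have $\E[\varphi\,|\,Y]=\E\big[\E[\varphi\,|\,X]\,\big|\,Y\big]$. Applying $(\mathrm C_R)$ to each coordinate of $\E[\varphi\,|\,X]$ gives
\[
\|\E[\varphi\,|\,Y]\|^2\leqslant\tfrac12\|\varphi\|^2 .
\]
From $V=P^{-1}(Y-K)$ we see that $P^{1/2}\xi-\varphi$ is a function of $Y$. Consequently, by \eqref{eq:ab},
\[
\|\xi\|_P^2\geqslant\big\|\varphi-\E[\varphi\,|\,Y]\big\|^2\geqslant\tfrac12\|\varphi\|^2\geqslant\tfrac12a^2 .
\]

For the second inequality, the optimality of $S$ gives $\E\langle Y,S(Y)\rangle\geqslant\E\langle Y,V\rangle$. As $V$ and $V+\xi$ have the same law, \eqref{eq:samelaw} yields
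\[
0\leqslant\E\langle Y,\xi\rangle=\E\langle PV,\xi\rangle+\E\langle K,\xi\rangle=-\tfrac12\|\xi\|_P^2+\E\langle K,\xi\rangle.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:corr}
With $\I\coloneqq\I_{1/R}(H)$, we have $\E\langle H,\xi\rangle\leqslant20\sqrt{R\,\I}\,\|\xi\|_P$.
\end{lemma}

\begin{proof}
Let $Z'\sim\gamma$ be independent of $(G,Z)$, and put $O\coloneqq H/\sqrt R+Z'$ and $\hat H\coloneqq\E[H\,|\,O]$. By \eqref{eq:mmse} and $P^{-1}\leqslant8I_d$,
\begin{equation}\label{eq:part1}
\E\langle H-\hat H,\xi\rangle\leqslant\|H-\hat H\|_{P^{-1}}\|\xi\|_P\leqslant4\sqrt{R\,\I}\,\|\xi\|_P .
\end{equation}

Let $U$ be either of the vectors $S(Y)$ and $V$. Then $U$ is centered Gaussian with covariance $\Sigma$, and it is conditionally independent of $O$ given $H$. The data processing inequality gives $I(U;O)\leqslant\I$. Using Lemma \ref{lem:info}(2), Jensen's inequality and \eqref{eq:Sigma}, we get
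\[
|\E\langle\hat H,U\rangle|
\leqslant\|\hat H\|_\Sigma\,\big\|\E[U\,|\,O]\big\|_{\Sigma^{-1}}
\leqslant\|H\|_\Sigma\sqrt{2\I}\leqslant4a\sqrt{2R\,\I}.
\]
Since $a\leqslant\sqrt2\,\|\xi\|_P$ by Lemma \ref{lem:xi}, it follows that
\[
\E\langle\hat H,\xi\rangle\leqslant8a\sqrt{2R\,\I}\leqslant16\sqrt{R\,\I}\,\|\xi\|_P .
\]
Adding \eqref{eq:part1} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:info}]
We may assume that $H\neq0$, so that $\|\xi\|_P>0$. Lemmas \ref{lem:xi} and \ref{lem:corr} give
\[
\tfrac12\|\xi\|_P^2\leqslant\E\langle H,\xi\rangle-\E\langle(P-M)G,\xi\rangle\leqslant\big(20\sqrt{R\,\I}+b\big)\|\xi\|_P .
\]
We divide by $\|\xi\|_P$ and use Lemma \ref{lem:xi} and \eqref{eq:ab} to find
\[
20\sqrt{R\,\I}\geqslant\Big(\frac1{2\sqrt2}-\frac1{\sqrt{63}}\Big)a\geqslant\frac{\|H\|}{5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
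The statement is invariant under exchanging $(\mu,\lambda)$ with $(\mu',1-\lambda)$, and it is trivial if $\mu=\mu'=\gamma$. We may therefore assume that $\omega=\|H\|^2\geqslant\|H'\|^2$ and $\omega>0$. Theorem \ref{thm:info} with $s=1/R$ and Proposition \ref{prop:info} give
\[
\delta_\lambda(\mu,\mu')\geqslant\frac{10^{-10}}{3000}\,\lambda(1-\lambda)^{3/2}\,\frac{\omega}{\sqrt R}.
\]
It remains to note that $\omega\geqslant\frac14(\T(\mu)+\T(\mu'))$, by Lemma \ref{lem:res}.
\end{proof}

\section{The size of the jump}\label{sec:clt}

\noindent We turn to Theorem \ref{thm:jump}. For its first part we need to know how the Poincar\'e constant improves under summation. Courtade \cite{Co20} showed that it is non-increasing along $(\mu_n)$ and tends to one. We require a bound that is of order $R/n$ for $n\leqslant R$, and a martingale decomposition provides it.

\begin{lemma}\label{lem:sum}
If $\mu$ is isotropic and satisfies $(\mathrm P_R)$, then $\mu_n$ satisfies $(\mathrm P_{R_n})$ with $R_n\coloneqq(1+\sqrt{R/n})^2$.
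\end{lemma}

\begin{proof}
Let $f\in C^1(\Rd)$ have bounded gradient, and let $S_n\coloneqq(X_1+\dots+X_n)/\sqrt n$. For $0\leqslant j\leqslant n$ set
\[
f_j\coloneqq\E[f(S_n)\,|\,X_1,\dots,X_j],\qquad g_j\coloneqq\E[\nabla f(S_n)\,|\,X_1,\dots,X_j].
\]
Fix $X_1,\dots,X_{j-1}$. As a function of $X_j$, the quantity $f_j-f_{j-1}-\langle g_{j-1},X_j\rangle/\sqrt n$ has mean zero and gradient $(g_j-g_{j-1})/\sqrt n$. By isotropy and $(\mathrm P_R)$,
\[
\|f_j-f_{j-1}\|\leqslant n^{-1/2}\|g_{j-1}\|+\sqrt{R/n}\,\|g_j-g_{j-1}\| .
\]
Since $(g_j)$ is a martingale, we have $\|g_{j-1}\|\leqslant\|g_n\|$ and $\sum_j\|g_j-g_{j-1}\|^2\leqslant\|g_n\|^2$. The triangle inequality in $\ell^2$ now gives
\[
\sqrt{\Var f(S_n)}=\Big(\sum_{j=1}^n\|f_j-f_{j-1}\|^2\Big)^{1/2}\leqslant\big(1+\sqrt{R/n}\,\big)\|\nabla f(S_n)\|.\qedhere
\]
\end{proof}

The second part of the theorem rests on a random rank-one projection.

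\begin{lemma}\label{lem:example}
For every integer $k\geqslant2$ there is a compactly supported isotropic measure $\mu$ in dimension $d=(k+2)(k-1)/2$ which satisfies $(\mathrm P_{4k})$ and
\[
\MCov(\mu,\gamma)\leqslant\frac{4d}{\sqrt k}.
\]
\end{lemma}

\begin{proof}
Identify $\Rd$ with the space of symmetric $k\times k$ matrices of trace zero, equipped with the Hilbert--Schmidt inner product. Let $u$ be uniform on the unit sphere of $\R^k$, and let $\mu$ be the law of
\[
X\coloneqq\sigma\big(uu^\top-\tfrac1kI_k\big),\qquad\sigma^2\coloneqq\tfrac12k(k+2).
\]
For a symmetric matrix $A$ of trace zero we have $\langle X,A\rangle=\sigma\langle u,Au\rangle$, as well as
\[
\E\langle u,Au\rangle=0,\qquad\E\langle u,Au\rangle^2=\frac{2|A|^2}{k(k+2)}.
\]
Hence $\mu$ is isotropic.

The differential of $u\mapsto X$ multiplies the length of tangent vectors by $\sqrt2\,\sigma$, and the sphere has Poincar\'e constant $1/(k-1)$. Therefore $\mu$ satisfies a Poincar\'e inequality with constant $k(k+2)/(k-1)\leqslant4k$.

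For any coupling of $X$ with $G\sim\gamma$ we have
\[
\E\langle X,G\rangle\leqslant\sigma\,\E\max_{|v|=1}\langle v,Gv\rangle .
\]
The increments of the Gaussian process $v\mapsto\langle v,Gv\rangle$ on the sphere have variance $2-2\langle v,w\rangle^2\leqslant2|v-w|^2$. We compare it with $v\mapsto\sqrt2\,\langle g,v\rangle$, where $g$ is standard Gaussian in $\R^k$. By the Sudakov--Fernique inequality \cite[Theorem 7.2.11]{Ve18}, the expected maximum is at most $\sqrt2\,\E|g|\leqslant\sqrt{2k}$. Thus $\MCov(\mu,\gamma)\leqslant k\sqrt{k+2}\leqslant4d/\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
(1) Write $n=n_1+n_2$ with $n_1=\lfloor n/2\rfloor$, and put $\lambda\coloneqq n_1/n\in[\frac13,\frac12]$. Then $\mu_n$ is the law of $\sqrt\lambda\,X+\sqrt{1-\lambda}\,X'$ for independent $X\sim\mu_{n_1}$ and $X'\sim\mu_{n_2}$. By Lemmas \ref{lem:sum} and \ref{lem:PC}, both of these laws satisfy $(\mathrm C_{R'})$, where
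\[
\sqrt{R'}\coloneqq1+\sqrt{3R/n}\leqslant3\max\big\{1,\sqrt{R/n}\,\big\}.
\]
Put $\varepsilon\coloneqq10^{-15}(2/9)^{3/2}/\sqrt{R'}$. Theorem \ref{thm:two} and \eqref{eq:tanaka} give
\begin{align*}
\T(\mu_n)&\leqslant\lambda\T(\mu_{n_1})+(1-\lambda)\T(\mu_{n_2})-\varepsilon\big(\T(\mu_{n_1})+\T(\mu_{n_2})\big)\\
&\leqslant(1-\varepsilon)\big(\lambda\T(\mu_{n_1})+(1-\lambda)\T(\mu_{n_2})\big)\leqslant(1-\varepsilon)\T(\mu).
\end{align*}
This proves the assertion with $c=10^{-17}$.

\smallskip

(2) Take $\mu$ from Lemma \ref{lem:example} with $k\coloneqq\lfloor R/4\rfloor$, so that $k\geqslant2$ and $k\geqslant R/8$. This measure satisfies $(\mathrm P_R)$ and is not Gaussian. In any coupling of $(X_1,\dots,X_n)$ with $G\sim\gamma$, each term $\E\langle X_i,G\rangle$ is at most $\MCov(\mu,\gamma)$. Every coupling of $\mu_n$ and $\gamma$ extends to such a coupling, so
\[
\MCov(\mu_n,\gamma)\leqslant\sqrt n\,\MCov(\mu,\gamma).
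\]
By \eqref{eq:mcov},
\[
\T(\mu_n)\geqslant2d\big(1-4\sqrt{n/k}\,\big)\geqslant2d\big(1-12\sqrt{n/R}\,\big).
\]
If the last bracket is negative there is nothing to prove. Otherwise the claim follows from $\T(\mu)\leqslant2d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABBN04} S.~Artstein, K.~Ball, F.~Barthe, and A.~Naor. On the rate of convergence in the entropic central limit theorem. \emph{Probab. Theory Related Fields}, 129:381--390, 2004.

\bibitem{BGL14} D.~Bakry, I.~Gentil, and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

\bibitem{BBN03} K.~Ball, F.~Barthe, and A.~Naor. Entropy jumps in the presence of a spectral gap. \emph{Duke Math. J.}, 119:41--63, 2003.

\bibitem{BN12} K.~Ball and V.~H. Nguyen. Entropy jumps for isotropic log-concave random vectors and spectral gap. \emph{Studia Math.}, 213:81--96, 2012.

\bibitem{BGMZ18} J.-B. Bardet, N.~Gozlan, F.~Malrieu, and P.-A. Zitt. Functional inequalities for Gaussian convolutions of compactly supported measures: explicit bounds and dimension dependence. \emph{Bernoulli}, 24:333--353, 2018.

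\bibitem{BKL26} P.~Bizeul, B.~Klartag, and J.~Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

\bibitem{Bo20} T.~Bonis. Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem. \emph{Probab. Theory Related Fields}, 178:827--860, 2020.

\bibitem{Co16} T.~A. Courtade. Links between the logarithmic Sobolev inequality and the convolution inequalities for entropy and Fisher information. arXiv:1608.05431, 2016.

\bibitem{Co20} T.~A. Courtade. Bounds on the Poincar\'e constant for convolution measures. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56:566--579, 2020.

\bibitem{CFP19} T.~A. Courtade, M.~Fathi, and A.~Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 55:777--790, 2019.

\bibitem{Du70} T.~E. Duncan. On the calculation of mutual information. \emph{SIAM J. Appl. Math.}, 19:215--220, 1970.

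\bibitem{El13} R.~Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.}, 23:532--569, 2013.

\bibitem{EM20} R.~Eldan and D.~Mikulincer. Stability of the Shannon--Stam inequality via the F\"ollmer process. \emph{Probab. Theory Related Fields}, 177:891--922, 2020.

\bibitem{EMZ20} R.~Eldan, D.~Mikulincer, and A.~Zhai. The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.}, 48:2494--2524, 2020.

\bibitem{FGT25} M.~Fathi, M.~Goldman, and D.~Tsodyks. Quantitative rigidity of the Wasserstein contraction under convolution. arXiv:2512.04928, 2025.

\bibitem{FKK72} M.~Fujisaki, G.~Kallianpur, and H.~Kunita. Stochastic differential equations for the non linear filtering problem. \emph{Osaka J. Math.}, 9:19--40, 1972.

\bibitem{GSV05} D.~Guo, S.~Shamai, and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory}, 51:1261--1282, 2005.

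\bibitem{JB04} O.~Johnson and A.~Barron. Fisher information inequalities and the central limit theorem. \emph{Probab. Theory Related Fields}, 129:391--409, 2004.

\bibitem{JS05} O.~Johnson and R.~Samworth. Central limit theorem and convergence to stable laws in Mallows distance. \emph{Bernoulli}, 11:829--845, 2005.

\bibitem{Kl23} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets. \emph{Ars Inven. Anal.}, Paper No.~4, 2023.

\bibitem{KO25} B.~Klartag and O.~Ordentlich. The strong data processing inequality under the heat flow. \emph{IEEE Trans. Inform. Theory}, 71, 2025.

\bibitem{MT74} H.~Murata and H.~Tanaka. An inequality for certain functional of multidimensional probability distributions. \emph{Hiroshima Math. J.}, 4:75--81, 1974.

\bibitem{Ri09} E.~Rio. Upper bounds for minimal distances in the central limit theorem. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:802--817, 2009.

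\bibitem{SST09} W.~Schachermayer, U.~Schmock, and J.~Teichmann. Non-monotone convergence in the quadratic Wasserstein distance. In \emph{S\'eminaire de Probabilit\'es XLII}, pages 131--136. Springer, 2009.

\bibitem{Ta73} H.~Tanaka. An inequality for a functional of probability distributions and its application to Kac's one-dimensional model of a Maxwellian gas. \emph{Z. Wahrscheinlichkeitstheorie verw. Gebiete}, 27:47--52, 1973.

\bibitem{Ve18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem{Vi03} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem{Zh18} A.~Zhai. A high-dimensional CLT in $\mathcal W_2$ distance with near optimal convergence rate. \emph{Probab. Theory Related Fields}, 170:821--845, 2018.

\bibitem{Ent26} \emph{A dimension-free bound for the entropic central limit theorem}. Preprint, arXiv:2612.22618.

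\bibitem{MMSE26} \emph{Integrated minimum mean-square error and entropic optimal transport}. Preprint, arXiv:2612.49174.

\end{thebibliography}

\end{document}
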